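\documentclass[11pt]{article}
\usepackage[top=1in,bottom=1in,left=0.85in,right=0.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\pw}{p_{\mathcal W}}
\newcommand{\pb}{p_{\mathcal B}}
\newcommand{\ksub}{k_{\mathrm{sub}}}
\newcommand{\ksup}{k_{\mathrm{super}}}

\title{Zero Waiting with Heterogeneous Servers:\\ A Short Proof by Flow Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $N$ parallel servers with finite buffers and individual exponential service rates, at load $1-N^{-\alpha}$ with $\alpha\in(0,1)$. Liu and Ying showed that under Join-the-Fastest-Shortest-Queue (JFSQ) the steady-state waiting time and waiting probability vanish at explicit rates, even if the service rates grow with $N$. Their proof combines a sequence of Lyapunov functions, state-space collapse and Stein's method. We give a short proof of their delay bounds and their moment bounds under the same assumptions. It balances the stationary probability flow across two families of cuts and obtains a geometric tail for the total number of jobs. The sub- and super-Halfin--Whitt regimes differ only in the choice of three parameters. The resulting bounds are also sharper. For $\alpha<1/2$ the waiting probability is exponentially small in $N^{1-2\alpha}$. For $\alpha\ge1/2$ the bound on the mean waiting time has no logarithmic factor and does not depend on the largest service rate.
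\end{abstract}

\section{Introduction}

A large computing cluster should run close to capacity and still start almost every job at once. If the servers are identical, Join-the-Shortest-Queue (JSQ) achieves this at every load $1-N^{-\alpha}$ with $\alpha<1$, where $N$ is the number of servers \cite{LY20,LY19}. If their speeds differ, the analysis is harder, because the departure rate depends on which servers are busy as well as on how many.

Liu and Ying \cite{LY25} treated this problem for Join-the-Fastest-Shortest-Queue (JFSQ), allowing each server its own rate, possibly growing with $N$. They bounded the moments of the average queue length and deduced that the waiting time and the waiting probability tend to zero. Their argument applies a Lyapunov tail bound \cite{BGT01,WMSY22} four times: twice to show that the fast servers are busy, and once in each traffic regime to prove state-space collapse. It then uses Stein's equation, gradient bounds and a recursion on the order of the moment, carrying the exceptional events from each stage to the next. This raises a question:

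\vspace{3pt}
{\it Can zero waiting in a fully heterogeneous system be read directly from the balance equations?}
\vspace{3pt}

We show that it can. Let $S$ be the total number of jobs, and let $J$ be the number of idle servers among the $L$ fastest. Every transition that changes $J$ leaves $S+J$ fixed, and $S+J$ cannot increase while $J>0$. It follows that the birth--death balance equation for $J$ survives, as an inequality, when we condition on the event $\{S\ge s\}$, however rare that event is. Two uses of this inequality show that the mean departure rate on $\{S\ge s\}$ exceeds the arrival rate once $s$ passes a threshold. So $S$ has a geometric tail, and both theorems of \cite{LY25} follow. No exceptional events arise, and we need no state-space collapse, no Stein's equation and no recursion on moments.

\subsection*{Related Work}

For identical servers, the optimality of JSQ goes back to \cite{Win77,Web78}. In the Halfin--Whitt regime $\alpha=1/2$ \cite{HW81}, its diffusion limit was found in \cite{EG18} and justified in steady state in \cite{Bra20}. The method of \cite{LY25} was developed for identical servers in \cite{LY20} for $\alpha<1/2$ and in \cite{LY19} for $1/2\le\alpha<1$. For $1/2<\alpha<1$ and unlimited buffers, $(S-N)/N^\alpha$ has a Gamma limit \cite{ZBM21}. You \cite{You26} recently extended this limit, with convergence of means, to a class of policies that give priority to idle servers. Thus for identical servers with unlimited buffers, the order of the delay without a logarithmic factor is already known.

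For heterogeneous servers in finitely many pools, vanishing delay at a fixed load was proved for pull-based routing in \cite{Sto15}, and JFSQ was analyzed in \cite{WZS20,BM22,BBM25}. B\"uke, Mukhopadhyay and Tekin \cite{BMT26} allow individual rates and obtain diffusion limits and stationary bounds with the help of couplings. They take $\alpha=1/2$ and rates in a fixed bounded interval, so their results do not contain those of \cite{LY25}. We know of no other proof of the theorems of \cite{LY25}.

Our proof borrows several ideas. From \cite{LY25} we take the idle counts of the fastest servers, the separate treatment of a very fast group, and the use of the finite buffer to turn a surplus of jobs into service rate. The picture of the idle count as a birth--death chain at a given total population is due to Gupta and Walton \cite{GW19}, and conditional mean idleness is central in \cite{You26}. Balance across a cut is classical \cite{Kel79}, and Halfin \cite{Hal85} used balance relations to bound the total population of two queues under JSQ. Our last step, from a one-step ratio to a geometric tail, is as in \cite{BGT01}. What we add is the conditional inequality of Lemma~\ref{lem:cut} and its use in Lemma~\ref{lem:rate} in place of state-space collapse.

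\section{Model and Main Results}

The model and the assumptions are those of \cite{LY25}. Jobs arrive in a Poisson stream of rate $\lambda N$, where $\lambda=1-N^{-\alpha}$. Server $n$ works in order of arrival, has exponential service times of rate $\mu_n$, and holds at most $b$ jobs, counting the one in service. The rates satisfy
\[
\mu_1\ge\mu_2\ge\dots\ge\mu_N\ge\epsilon>0,\qquad \sum_{n=1}^N\mu_n=N,\qquad \sum_{n=1}^{N_2}\mu_n=\lambda N\quad\text{for some index }N_2 .
\]
In particular $\epsilon\le1\le\mu_1$. JFSQ sends each job to a fastest server among those with the fewest jobs, and breaks any remaining tie at random. A job is lost only if every server is full. We write $Q_n$ for the steady-state number of jobs at server $n$, and $\bar Q=\frac1N\sum_nQ_n$.

Fix a positive integer $r$. Each regime has its own assumption.

\begin{assumption}[Sub-Halfin--Whitt regime]\label{as:sub}
We have $0<\alpha<1/2$, $b\ge5$, and
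\[
\max\left\{\frac{2(r+1)}{\log N},\ \frac{27(r+1)b\log N}{N^{1/4-\alpha/2}}\right\}\le\epsilon\le\frac12,
\qquad
\frac{\mu_1}{\epsilon^2}\le\frac{N^{1-\alpha}}{64b(2\log^2N+3)} .
\]
\end{assumption}

\begin{assumption}[Super-Halfin--Whitt regime]\label{as:super}
We have $1/2\le\alpha<1$, $b\ge5$, and
\[
\frac{\mu_1}{\epsilon}\le\frac{N^{1-\alpha}}{24rb\log^2N}.
\]
\end{assumption}

Either assumption requires $N\ge3$, so $\log N\ge1$. In steady state, let $\pw$ be the probability that an arrival finds no idle server, $\pb$ the probability that it is lost, and $W$ the waiting time of an admitted job. The heterogeneity parameters of \cite{LY25} are
\[
\ksub=\frac{16(b-1)\mu_{N_2}}{\epsilon^2},\qquad \ksup=\frac{24r(b-1)\mu_1}{\epsilon}.
\]
In the two theorems below, the statements after ``in particular'' are Theorems 1 and 2 of \cite{LY25}.

\begin{theorem}\label{thm:delay}
JFSQ satisfies the following bounds.
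\begin{itemize}[leftmargin=*]
\item[1)] Under Assumption~\ref{as:sub},
\[
\pw\le\exp\left(-\frac{\epsilon N^{1-2\alpha}}{48b}\right)\le\frac1{N^2},
\qquad
\E[W]\le\frac b\epsilon\,\pw\le\frac1N .
\]
In particular, $\E[W]$ and $\pw$ are both $O\big(\frac1{N^\alpha}+\frac{\ksub}{N^{1-\alpha}}\big)$.
\item[2)] Under Assumption~\ref{as:super},
\[
\E[W]\le\frac{9b}{\epsilon N^{1-\alpha}},
\qquad
\pw\le\frac{10b\mu_1}{\epsilon N^{1-\alpha}} .
\]
In particular, $\E[W]=O\big(\frac{\ksup\log N}{N^{1-\alpha}}+\frac{\log N}{\sqrt N}\big)$ and $\pw=O\big(\frac{\ksup\log N}{N^{1-\alpha}}\big)$.
\end{itemize}
\end{theorem}

All constants are absolute, so $b$ and $\epsilon$ may also depend on $N$. Theorem~\ref{thm:delay} comes from the following tail bounds, where $x_+=\max\{x,0\}$.

\begin{theorem}\label{thm:tail}
JFSQ satisfies the following bounds for all $y\ge0$.
\begin{itemize}[leftmargin=*]
\item[1)] Under Assumption~\ref{as:sub},
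\begin{equation}\label{eq:tailsub}
\Pb\left(\bar Q\ge\frac{N_2}N+\frac3{4N^\alpha}+\frac{12b\,y}{\epsilon N^{1-\alpha}}\right)\le e^{-y}.
\end{equation}
In particular,
\begin{equation}\label{eq:momsub}
\E\left[\left(\bar Q-\frac{N_2}N-\Big(1-\frac4{\ksub\epsilon}\Big)\frac1{N^\alpha}\right)_+^r\right]\le17\left(\frac{2\ksub r}{N^{1-\alpha}}\right)^r .
\end{equation}
\item[2)] Under Assumption~\ref{as:super},
\begin{equation}\label{eq:tailsuper}
\Pb\left(\bar Q\ge1+\frac{7b}{\epsilon N^{1-\alpha}}+\frac{3y}{N^{1-\alpha}}\right)\le e^{-y}.
\end{equation}
In particular,
\begin{equation}\label{eq:momsuper}
\E\left[\left(\bar Q-1-\frac{\ksup\log N}{N^{1-\alpha}}\right)_+^r\right]\le10\left(\frac{2r}{N^{1-\alpha}}\right)^r .
\end{equation}
\end{itemize}
\end{theorem}

\section{Theoretical Analysis}

The multiset of pairs (service rate, queue length) is a Markov chain that determines every quantity in the theorems. Its transition rates do not depend on how ties between equally fast servers are broken. We may therefore assume that each job joins the shortest queue of \emph{smallest index}. The queue-length chain is finite and irreducible, since arrivals lead from any state to the full state and departures lead from there to any state.

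Write $\Lambda=\lambda N$ for the arrival rate and $\Delta=N-\Lambda=N^{1-\alpha}$ for the spare capacity. The number of jobs and the total departure rate are
\[
S=\sum_{n=1}^NQ_n,\qquad T=\sum_{n=1}^N\mu_n\I(Q_n\ge1).
\]
For the $L$ fastest servers, put
\[
C_L=\sum_{n\le L}\mu_n,\qquad J_L=\sum_{n\le L}\I(Q_n=0),\qquad M_L=\sum_{n\le L}\mu_n\I(Q_n=1).
\]
Thus the idle count $J_L$ increases at rate $M_L$ and, when positive, decreases at rate $\Lambda$. For real $s\le Nb$, let $\E_s$ denote expectation conditional on $S\ge s$.

We use three standard facts. The first is \emph{flow balance}: in a stationary finite Markov chain, the probability flow out of any set of states equals the flow into it \cite{Kel79}. The other two \cite{HB13} are needed only in Section~\ref{sec:delay}. Poisson arrivals see the stationary distribution, and the mean number of waiting jobs is $\Lambda(1-\pb)\E[W]$ (Little's law).

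\vspace{3pt}
{\bf Roadmap:} Lemma~\ref{lem:cut} is the conditional balance inequality for $J_L$. One test function in it shows that very fast servers are seldom idle (Lemma~\ref{lem:fast}). A second shows that $\E_s[T]>\Lambda$ for large $s$ (Lemma~\ref{lem:rate}). Balance between the levels of $S$ then gives the geometric tail (Lemma~\ref{lem:tail}). The four short proofs are in the appendices.

\subsection{The Fastest Servers Stay Busy under Conditioning}

\begin{lemma}\label{lem:cut}
Let $1\le L\le N$ and $s\le Nb$. For every $f:\{-1,0,1,\dots\}\to[0,\infty)$ with $f(-1)=0$,
\[
\Lambda\,\E_s[f(J_L-1)]\le\E_s[M_Lf(J_L)] .
\]
\end{lemma}

Without the conditioning, this holds with equality, by flow balance for the sets $\{J_L>j\}$. For the lemma we intersect each of these sets with a half-space in the variable $S+J_L$.

Call a server \emph{very fast} if its rate exceeds
\[
\tau=\begin{cases}2&\text{if }\epsilon N^\alpha\ge4,\\ \mu_1&\text{otherwise,}\end{cases}
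\]
and let $F$ be the number of very fast servers. For fixed $\alpha$ and $\epsilon$, the second case occurs for only finitely many $N$. We include it so that the theorems cover every $N$ that the assumptions allow.

\begin{lemma}\label{lem:fast}
For every $s\le Nb$, we have $\E_s[J_F]\le4/\epsilon$.
\end{lemma}

The reason is that the very fast servers have priority for arrivals, while their total capacity is well below $\Lambda$.

\subsection{The Departure Rate of a Congested System}

Choose an index $L\in\{1,\dots,N\}$, a threshold $s_0$ and a margin $\gamma>0$, and set
\[
\delta=C_L-\Lambda,\qquad \rho=\frac{\epsilon(s_0-L)}b,\qquad m=\frac N\gamma .
\]
Here $\delta$ is the spare capacity of the $L$ fastest servers, and $\rho$ is a service rate that any $s_0-L$ jobs are sure to keep in use.

\begin{lemma}\label{lem:rate}
Suppose that
\begin{equation}\label{eq:cond}
\gamma\ge\frac{4\mu_1}\epsilon,\qquad \min\{\delta,\rho\}\ge3\gamma,\qquad \max\{\delta,\rho\}\ge3\gamma+\tau m .
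\end{equation}
Then $\E_s[T]\ge\Lambda+\gamma$ whenever $s_0\le s\le Nb$.
\end{lemma}

There are two lower bounds on $T$. If $J_L$ is small, then $T$ is at least about $\Lambda+\delta$. If $J_L$ is large, we use $T\ge M_L+\rho$, where $M_L$ averages at least about $\Lambda$ by Lemma~\ref{lem:cut}. The proof takes a convex combination of the two bounds, with a weight that moves linearly from the first to the second as $J_L$ goes from $0$ to $m$.

\subsection{A Geometric Tail via Level Balance}

\begin{lemma}\label{lem:tail}
If \eqref{eq:cond} holds, then $\Pb(S\ge s_0+x)\le e^{-x/m}$ for all $x\ge0$.
\end{lemma}

Integrating this bound against $rx^{r-1}\,dx$ gives all moments at once:
\begin{equation}\label{eq:mom}
\E\big[(\bar Q-\eta)_+^r\big]\le r!\left(\frac mN\right)^r=\frac{r!}{\gamma^r}\qquad\text{for every }\eta\ge\frac{s_0}N .
\end{equation}

\subsection{Proving Theorem \ref{thm:tail}}

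It remains to choose $L$, $s_0$ and $\gamma$ and to check \eqref{eq:cond}.

\subsubsection*{Sub-Halfin--Whitt Regime}

Assumption~\ref{as:sub} implies
\begin{equation}\label{eq:subfacts}
\epsilon\log N\ge4,\qquad \epsilon^2N^{1-2\alpha}\ge120b\log N,\qquad \epsilon^2\Delta\ge60b\mu_1\log N .
\end{equation}
The $N_2$ fastest servers have average rate at least $1$, so $N_2\le\Lambda=N-\Delta$. Take
\[
L=N_2+\left\lceil\frac\Delta4\right\rceil,\qquad s_0=N_2+\frac{3\Delta}4,\qquad \gamma=\frac{\epsilon\Delta}{12b},\qquad\text{so that}\quad m=\frac{12bN^\alpha}\epsilon .
\]
The last inequality in \eqref{eq:subfacts} gives $\gamma\ge4\mu_1/\epsilon$. It also gives $\Delta\ge4$, so $L\le N_2+\Delta/2\le N$. Since $b\ge5$,
\[
\rho\ge\frac{\epsilon\Delta}{4b}=3\gamma,\qquad \delta\ge\frac{\epsilon\Delta}4\ge3\gamma+\frac{\epsilon\Delta}5 .
\]
We still need $\tau m\le\epsilon\Delta/5$, that is, $60b\tau N^\alpha\le\epsilon^2\Delta$. If $\tau=2$, this follows from the middle inequality in \eqref{eq:subfacts}. Otherwise $\tau=\mu_1$ and $N^\alpha<4/\epsilon\le\log N$, and it follows from the last one. So \eqref{eq:cond} holds, and Lemma~\ref{lem:tail} gives \eqref{eq:tailsub}.

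Since $\mu_{N_2}\ge\epsilon$, we have $\ksub\epsilon\ge16(b-1)\ge12b$. Hence $1-4/(\ksub\epsilon)\ge3/4$ and $1/\gamma\le\ksub/\Delta$. Now \eqref{eq:mom} and $r!\le r^r$ give \eqref{eq:momsub}.

\subsubsection*{Super-Halfin--Whitt Regime}

Assumption~\ref{as:super} implies
\begin{equation}\label{eq:superfacts}
N^\alpha\ge\Delta\ge\frac{24b\mu_1}\epsilon\ge\frac{120}\epsilon ,
\end{equation}
so $\tau=2$. Take
\[
L=N,\qquad s_0=N+\frac{7bN^\alpha}\epsilon,\qquad \gamma=\frac\Delta3,\qquad\text{so that}\quad m=3N^\alpha .
\]
Then $\gamma\ge4\mu_1/\epsilon$, $\delta=3\gamma$ and $\rho=7N^\alpha\ge3\gamma+2m$. So \eqref{eq:cond} holds, and Lemma~\ref{lem:tail} gives \eqref{eq:tailsuper}. Finally, $7b/\epsilon\le\ksup\log N$, and $r!\le(\frac{r+1}2)^r\le e(r/2)^r$ by the AM--GM inequality. By \eqref{eq:mom}, the left side of \eqref{eq:momsuper} is at most $e(3r/(2\Delta))^r\le10(2r/\Delta)^r$. \qed

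\subsection{Proving Theorem \ref{thm:delay}}\label{sec:delay}

An admitted job that finds $k\ge1$ jobs at server $n$ waits for a mean time $k/\mu_n\in[1/\mu_1,\,b/\epsilon]$. The fraction of admitted jobs that wait is $(\pw-\pb)/(1-\pb)$, which lies in $[\pw-\pb,\,\pw]$. Therefore
\begin{equation}\label{eq:sandwich}
\frac{\pw-\pb}{\mu_1}\le\E[W]\le\frac b\epsilon\,\pw .
\end{equation}
In each regime we keep the values of $s_0$ and $m$ chosen above.

\subsubsection*{Sub-Halfin--Whitt Regime}

If no server is idle, then $S\ge N\ge s_0+\Delta/4$. By Lemma~\ref{lem:tail} and \eqref{eq:subfacts},
\[
\pw\le e^{-\Delta/(4m)}=\exp\left(-\frac{\epsilon N^{1-2\alpha}}{48b}\right)\le\frac1{N^2}.
\]
The bound on $\E[W]$ follows from \eqref{eq:sandwich}, because $b/\epsilon\le N$ by \eqref{eq:subfacts}.

\subsubsection*{Super-Halfin--Whitt Regime}

{\bf Blocking probability:} By \eqref{eq:superfacts} we have $s_0\le2N$, so $Nb\ge s_0+3N$. Lemma~\ref{lem:tail} gives
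\[
\pb=\Pb(S=Nb)\le e^{-\Delta}\le1/\Delta .
\]

{\bf Waiting time:} Departures balance admitted arrivals, so
\[
\E[T]=\Lambda(1-\pb)\ge N-\Delta-N/\Delta\ge N-2N^\alpha\ge8N/9 .
\]
The idle servers have total rate $N-T\ge\epsilon J_N$, and hence $\E[J_N]\le2N^\alpha/\epsilon$. The number of waiting jobs is $S-N+J_N$, and $\E[S]\le s_0+m$ by Lemma~\ref{lem:tail}. Little's law now gives
\[
\E[W]=\frac{\E[S-N+J_N]}{\Lambda(1-\pb)}\le\frac{(7b+3+2)N^\alpha/\epsilon}{8N/9}\le\frac{9b}{\epsilon\Delta}.
\]

{\bf Waiting probability:} By \eqref{eq:sandwich}, $\pw\le\pb+\mu_1\E[W]\le10b\mu_1/(\epsilon\Delta)$. This bound and the bound on $\E[W]$ are both at most $\ksup/\Delta$, which completes the proof. \qed

\begin{remark}
To bound $\pw$, the proof in \cite{LY25} takes the mean wait of a delayed job to be at least the mean service time over all jobs. JFSQ steers delayed jobs to fast servers, so we do not rely on that comparison. We use only the lower bound $1/\mu_1$, which suffices because our bound on $\E[W]$ is free of $\mu_1$.
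\end{remark}

\section{Conclusion}

The delay and moment bounds of Liu and Ying follow from flow balance across two families of cuts. The first controls idleness given that the system holds many jobs, and the second turns that control into a geometric tail. The argument uses only two properties of JFSQ: a job goes to the fastest idle server if there is one, and a job is lost only if the whole system is full. The rule for choosing among busy servers plays no part.

\appendix

\section{The Fastest Servers Stay Busy under Conditioning}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Write $J=J_L$ and $M=M_L$. The transitions act on $J$ and $S+J$ as follows.
\begin{center}
\begin{tabular}{lccc}
transition & rate & change in $J$ & change in $S+J$\\ \hline
arrival when $J\ge1$ & $\Lambda$ & $-1$ & $0$\\
admitted arrival when $J=0$ & $\Lambda\,\I(S<Nb)$ & $0$ & $+1$\\
departure that empties a server $n\le L$ & $M$ & $+1$ & $0$\\
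any other departure & $T-M$ & $0$ & $-1$
\end{tabular}
\end{center}
Fix an integer $j\ge0$, and consider the set of states
\[
A=\{J\ge j+1,\ S+J\ge s+j+1\}.
\]
A state with $J=j+1$ and $S\ge s$ lies in $A$, and an arrival takes it out of $A$. Only the third kind of transition can enter $A$, and it must start from a state with $J=j$ and $S\ge s+1$. Flow balance for $A$ therefore gives
\[
\Lambda\,\Pb(J=j+1,\ S\ge s)\le\E\big[M\,\I(J=j,\ S\ge s)\big].
\]
Multiply by $f(j)$, sum over $j\ge0$, and divide by $\Pb(S\ge s)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fast}]
If $F=0$, then $J_F=0$. Otherwise $\tau=2$ and $\Delta\le\epsilon N/4$. Since the rates sum to $N$, at least $N/2$ servers are not very fast. Hence $C_F\le N-\epsilon N/2\le\Lambda-\epsilon N/4$. Lemma~\ref{lem:cut} with $f(j)=j+1$, together with $M_F\le C_F$, gives $\Lambda\E_s[J_F]\le C_F(\E_s[J_F]+1)$. So $\E_s[J_F]\le C_F/(\Lambda-C_F)\le4/\epsilon$.
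\end{proof}

\section{The Departure Rate of a Congested System}

\begin{proof}[Proof of Lemma~\ref{lem:rate}]
Write $J=J_L$ and $M=M_L$, and consider a state with $S\ge s$. The idle servers among the first $L$ have total rate at most $\tau J+\mu_1J_F$, so
\begin{equation}\label{eq:first}
T-\Lambda\ge\delta-\tau J-\mu_1J_F .
\end{equation}
The servers counted in $M$ hold at most $L$ jobs. The remaining jobs keep at least $(s_0-L)/b$ other servers busy, each of rate at least $\epsilon$, so
\begin{equation}\label{eq:second}
T-\Lambda\ge\rho+(M-\Lambda).
\end{equation}
Let $f(j)=\min\{j_+/m,1\}$ and $u=f(J)$. By \eqref{eq:cond}, the numbers $\delta-3\gamma$ and $\rho-3\gamma$ are nonnegative, and one of them is at least $\tau m$. Hence
\[
(1-u)(\delta-3\gamma)+u(\rho-3\gamma)\ge u(1-u)\tau m=(1-u)\tau J,
\]
where the equality holds because $J=mu$ unless $u=1$. Adding $1-u$ times \eqref{eq:first} to $u$ times \eqref{eq:second} thus gives
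\[
T-\Lambda\ge3\gamma-\mu_1J_F+u(M-\Lambda).
\]
Now apply $\E_s$. By Lemma~\ref{lem:fast}, $\mu_1\E_s[J_F]\le4\mu_1/\epsilon\le\gamma$. By Lemma~\ref{lem:cut},
\[
\E_s[u(M-\Lambda)]\ge\Lambda\,\E_s[f(J-1)-f(J)]\ge-\Lambda/m\ge-\gamma .
\]
So $\E_s[T]-\Lambda\ge\gamma$.
\end{proof}

\section{A Geometric Tail via Level Balance}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
For an integer $k\le Nb$, flow balance for $\{S\ge k\}$ reads $\Lambda\Pb(S=k-1)=\E[T\,\I(S=k)]$. For $s_0\le s\le Nb$, sum this over the integers $k\in[s,Nb]$ and use Lemma~\ref{lem:rate}:
\[
\Lambda\,\Pb(S\ge s-1)\ge\E[T\,\I(S\ge s)]\ge(\Lambda+\gamma)\,\Pb(S\ge s).
\]
Since $\Lambda+\gamma\le C_L\le N$, we have $\Lambda/(\Lambda+\gamma)\le1-\gamma/N\le e^{-1/m}$. Hence $\Pb(S\ge s)\le e^{-1/m}\Pb(S\ge s-1)$ for every real $s\ge s_0$, the case $s>Nb$ being trivial. Apply this $\lfloor x\rfloor+1$ times, starting from $s=s_0+x$.
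\end{proof}

\end{document}
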